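\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage[bookmarks,colorlinks,breaklinks]{hyperref}
\hypersetup{linkcolor=blue,citecolor=blue,filecolor=blue,urlcolor=blue}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{reduction}[theorem]{Reduction}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\zf}{\mathbb{Z}[F]}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\height}{ht}

\begin{document}

\title[A short proof of effective isotrivial Mordell-Lang]{A short proof of effective isotrivial\\ Mordell-Lang in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

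\subjclass[2020]{14G17, 14G05, 11G10, 11B85}


\begin{abstract}
Let $G$ be a commutative algebraic group over a finite field, with Frobenius endomorphism $F$.
Bell, Ghioca and Moosa proved that the intersection of a subvariety of $G$ with a finitely generated $\zf$-submodule is recognised by a computable finite automaton, and that it is a finite union of translates of sums of $F$-orbits and subgroups.
A short proof of both theorems is given.
The automaton is shown to be finite by a single Frobenius splitting over a field of rational functions.
The structure theorem is then read off from its loops, each of which permutes the Zariski closure of the state at which it is based.
No $F$-pure hulls, sparse languages, quotients or induction on dimension are needed, and the orbits and subgroups are computed along the way.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

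\noindent
In characteristic zero, a subvariety of a semiabelian variety meets a finitely generated subgroup in finitely many cosets of subgroups.
This is the Mordell-Lang theorem of Faltings~\cite{faltings} and Vojta~\cite{vojta}.
In characteristic $p$ the Frobenius produces intersections of another kind.
The line $x+y=1$ in $\mathbb G_m^2$, for instance, contains no infinite coset, yet it contains the $p^n$th power of the point $(t,1-t)$ for every~$n$.

Hrushovski~\cite{udi} traced all such behaviour back to groups defined over finite fields.
For a semiabelian variety over a finite field and a finitely generated subgroup stable under the Frobenius $F$, Moosa and Scanlon~\cite{fsets} showed that the intersection is built from subgroups and $F$-orbits.
Ghioca~\cite{ghioca} proved the analogue for finitely generated $\zf$-submodules of vector groups.
Bell, Ghioca and Moosa~\cite{bgm} then treated all commutative algebraic groups at once, and did so effectively.
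The purpose of this paper is to give a short proof of their two main theorems.
Here is the first.

\begin{mainthm}[Bell-Ghioca-Moosa]
\label{A}
Suppose $G$ is a commutative algebraic group over $\Fq$ with $q$-power Frobenius $F$.
Suppose $\Gamma$ is a finitely generated $\zf$-submodule of $G$, and $X$ is a closed subvariety of $G$ over any extension of~$\Fq$.
Then $X\cap\Gamma$ can be determined effectively from presentations of $G$ and $X$ and generators of $\Gamma$.
Namely, one can compute an integer $r>0$, a finite set $\Sigma\subseteq\Gamma$ such that every element of $\Gamma$ has the form
$$a_0+F^ra_1+\cdots+F^{(n-1)r}a_{n-1}\qquad(n\geq0,\ a_i\in\Sigma),$$
and a finite automaton that accepts $a_0a_1\cdots a_{n-1}$ exactly when this sum lies in~$X$.
\end{mainthm}

The last sentence is the meaning given to effectivity in~\cite[\S6]{bgm}.
For the second theorem, an {\em $F$-orbit} is a set $S(a;\delta):=\{F^{n\delta}a:n\geq0\}$ with $a\in G$ and $\delta\geq1$.
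We write $\mathcal S(G,F)$ for the class of translates of finite sums of $F$-orbits.

\begin{mainthm}[Bell-Ghioca-Moosa]
\label{B}
With $G,F,\Gamma,X$ as in Theorem~\ref{A}, there is a finite decomposition
$$X\cap\Gamma=\bigcup_i\big(S_i+(H_i\cap\Gamma)\big)$$
in which each $S_i\subseteq\Gamma$ belongs to $\mathcal S(G,F)$ and each $H_i$ is an algebraic subgroup of $G$ defined over a finite field.
\end{mainthm}

For Theorem~\ref{A} we keep the automaton of~\cite{bgm} and simplify the two results on which it rests.
The set $\Sigma$ is found there through explicit bounds, which involve the splitting fields of tori and a theorem of Feit.
Here it comes from minimising an $\ell^1$-norm (Section~\ref{sect-digits}).
The number of states is bounded there by computing a basis of a function field $K$ over $K^q$, constructing a subring stable under the associated lambda functions, and following heights through their iterates.
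Here we regard the elements of $K$ as matrices of rational functions and sort monomials by their exponents, once (Section~\ref{sect-finite}).

The larger saving is in Theorem~\ref{B}.
The proof in~\cite[\S\S3 and~9]{bgm} replaces $\Gamma$ by its $F$-pure hull, which is controlled using the Lang-N\'eron theorem, the finite generation of $S$-units and Northcott's theorem.
It then uses the theory of $F$-automatic sets from~\cite{bm}, normal forms modulo a stabiliser, an induction on $\dim X$, and the structure theory of sparse languages.
None of this is needed.
Each word acts on $G$ by a homeomorphism $x\mapsto\gamma+F^nx$, and each state is a subset of $\Gamma$.
A loop maps its state into itself, and therefore, by noetherianity, maps the Zariski closure of that state {\em onto} itself.
So one loop at a state contributes an $F$-orbit, and all the others together contribute a group of translations.
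Theorem~\ref{B} follows by induction on the number of states that a word visits (Section~\ref{sect-structure}).
The argument also computes the orbits and generators for the groups of translations.

The results we quote are the basic structure theory of commutative algebraic groups, Weil's theorem on Frobenius eigenvalues, and the surjectivity of the Lang map (Facts~\ref{weil} and~\ref{lang}).
All three are also used in~\cite{bgm}.
We do not revisit the applications to abelian varieties in~\cite[\S\S7--8]{bgm}.

Several of the ideas below come from earlier work.
The use of automata and Frobenius splitting for such problems is due to Derksen~\cite{derksen}, and the splitting itself goes back to Christol~\cite{christol}.
Expansions in base $F$ are from~\cite{bm}.
Relations with a dominant constant term are used to bound digits in~\cite[\S4]{bgm} and in the study of the height reducing property~\cite{az}, and for the minimisation argument compare~\cite{fs}.
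Lemma~\ref{height} is the height estimate of~\cite[\S5]{bgm}, for a different height.
It is already observed in~\cite[\S9]{bgm} that $F$-invariant closed sets are $F^{-1}$-invariant, that a repeated word telescopes to an $F$-orbit, and that two loops of equal length at a state of top dimension yield an element of the stabiliser of $X$.
There the last observation serves to prove that a certain language is sparse.
We apply it at every state, to produce the subgroups directly.
For $S$-unit equations, effective structure theorems were proved by Derksen and Masser~\cite{dm} over fields and by Dong and Shafrir~\cite{ds} over modules.
Matrices of rational functions, and stabilisers attached to the cycles of an automaton, also appear in~\cite{ds}.
The recent shorter treatment~\cite{ds2} takes the Derksen-Masser theorem as an input.

\subsection*{Conventions}
We fix $G,F,\Gamma,X$ as in Theorem~\ref{A}, and generators $\gamma_1,\dots,\gamma_s$ of $\Gamma$.
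We assume neither that $G$ is connected nor that $X$ is irreducible.
Varieties are identified with their points in a large algebraically closed field, so $F$ is both a group automorphism and a Zariski homeomorphism of $G$.
A bar denotes Zariski closure.

We are free to replace $(q,F)$ by $(q^r,F^r)$, because the $F^j\gamma_i$ with $0\leq j<r$ generate $\Gamma$ over $\mathbb Z[F^r]$ and $\mathcal S(G,F^r)\subseteq\mathcal S(G,F)$.
We denote by $k$ the original field $\Fq$, which stays fixed when we do so.
We embed $G$ over $k$ as a locally closed subset of a projective space.
Finally, $K$ is a finitely generated extension of $k$ over which $X$ and the $\gamma_i$ are defined, so that $\Gamma\leq G(K)$.

The input to our algorithms consists of a finite presentation of $K$, equations for $G$ and $X$, formulas for the group operations, and coordinates for the $\gamma_i$.
Standard Gr\"obner basis methods present $K$ as a finite extension of a field of rational functions.
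We can compute in $G(K^{\alg})$ and test whether a given point lies in $X$.

\bigskip
\section{Explicit digit sets}
\label{sect-digits}

\noindent
The first step is to write the elements of $\Gamma$ in base $F$.

\begin{definition}[Expansions]
For $a\in\Gamma$ let $\varphi_a:G\to G$ be the homeomorphism $x\mapsto a+Fx$.
For a word $w=a_0\cdots a_{n-1}$ of length $|w|=n$ with letters in $\Gamma$, put
$$\varphi_w:=\varphi_{a_0}\circ\cdots\circ\varphi_{a_{n-1}},\qquad [w]:=\varphi_w(0)=a_0+Fa_1+\cdots+F^{n-1}a_{n-1}.$$
Thus $\varphi_w(x)=[w]+F^{n}x$.
A {\em digit set} is a finite set $\Sigma\subseteq\Gamma$, containing $0$, such that $\Gamma=\{[w]:w\in\Sigma^*\}$.
Here $\Sigma^*$ is the set of finite words on $\Sigma$, including the empty word.
\end{definition}

\begin{fact}
\label{weil}
\begin{itemize}
\item[(a)]
Over $k^{\alg}$, the group $G$ has a finite chain of closed subgroups from $0$ to $G$ in which each successive quotient is a finite group, $\mathbb G_a$, $\mathbb G_m$, or an abelian variety.
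\item[(b)]
The $q$-power Frobenius of an abelian variety over $\Fq$ is annihilated by a monic integer polynomial whose complex roots all have absolute value $q^{1/2}$.
\end{itemize}
\end{fact}

Part~(a) combines Chevalley's theorem with the structure of commutative linear groups; see~\cite{brion}.
Part~(b) is due to Weil; see~\cite[\S\S19 and~21]{mumford}.

\begin{proposition}
\label{digits}
A digit set exists and can be computed.
\end{proposition}

\begin{proof}
Choose $\ell$ such that the chain in Fact~\ref{weil}(a), and the identifications of its quotients, are defined over $\mathbb F_{q^\ell}$.
Each quotient is killed by an integer polynomial in $F^\ell$: by its order, by the characteristic $p$, by $F^\ell-q^\ell$, or by the polynomial of Fact~\ref{weil}(b), respectively.
Taking the product, we obtain $P\in\mathbb Z[T]$ with no zeros in the closed unit disc and with $P(F)=0$ on~$G$.

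Write $\|f\|$ for the sum of the absolute values of the coefficients of a polynomial or power series $f$.
The Taylor series of $1/P$ at $0$ has rational coefficients and radius of convergence greater than~$1$.
So a long enough truncation $h\in\mathbb Q[T]$ satisfies $\|1-Ph\|\leq\|P\|\,\|1/P-h\|<1$.
Let $m>0$ be a common denominator for the coefficients of $h$, and let $Q:=m-P\cdot(mh)\in\mathbb Z[T]$.
Then
\begin{equation}
\label{relation}
\|Q\|<m\quad\text{ and }\quad Q(F)\gamma_i=m\gamma_i\ \text{ for }i=1,\dots,s.
\end{equation}
Condition~(\ref{relation}) can be tested, so some pair $(m,Q)$ satisfying it can be found by search.
We claim that for any such pair
$$\Sigma:=\{n_1\gamma_1+\cdots+n_s\gamma_s:n_i\in\mathbb Z,\ |n_i|<m\}$$
is a digit set.
Given $\gamma\in\Gamma$, write $\gamma=\sum_if_i(F)\gamma_i$ with $f_i\in\mathbb Z[T]$ and $\sum_i\|f_i\|$ least possible.
Suppose the coefficient of $T^j$ in some $f_i$ had absolute value at least~$m$.
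Adding $\pm T^j(Q-m)$ to $f_i$, with the sign of that coefficient, would preserve $\gamma$ and lower $\|f_i\|$ by at least $m-\|Q\|>0$.
So all coefficients are smaller than $m$ in absolute value, and collecting powers of $F$ gives $\gamma=[w]$ with $w\in\Sigma^*$.
\end{proof}

\bigskip
\section{A finiteness result by restriction of scalars}
\label{sect-finite}

\noindent
Cover $G\times G$ by finitely many open sets $\{g_i\neq0\}$ such that, on the $i$th, the point $x+y$ has homogeneous coordinates $\Psi_i(x,y)$.
Here $g_i$ is a bihomogeneous polynomial over $k$, and $\Psi_i$ is a tuple of bihomogeneous polynomials over $k$ of a common bidegree.
Let $C$ bound the total degrees of the entries of the $\Psi_i$.
Note that $C$ is unaffected when $q$ is replaced by a power.

For $Y\subseteq G$ and a word $w$, put
$$Y_w:=\{x\in\Gamma:\varphi_w(x)\in Y\}.$$

\begin{proposition}
\label{finite}
Suppose $q\geq C$ and $\Sigma\subseteq\Gamma$ is finite.
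Then $\{X_w:w\in\Sigma^*\}$ is finite, and a bound on its cardinality can be computed.
\end{proposition}

We will show that, in suitable coordinates, each $X_w$ is defined by linear equations drawn from a fixed finite set.

Write $K$ as a finite extension of $E:=k(t)$, where $t=(t_1,\dots,t_\tau)$ is a transcendence basis.
The extension need not be separable.
Choose an $E$-basis of $K$ and identify each $c\in K$ with the matrix of multiplication by~$c$.
The elements of $E$ become scalar matrices.
Let $R\subseteq K$ be the subring of matrices with entries in $k[t]$.
For $c\in R$ let $\deg c$ be the largest total degree of an entry, with $\deg0:=0$.
Then
\begin{equation}
\label{deg}
\deg(c+c')\leq\max\{\deg c,\deg c'\},\qquad\deg(cc')\leq\deg c+\deg c'.
\end{equation}
Any finite subset of $K$ is moved into $R$ on multiplying by a suitable nonzero element of $k[t]$.
In particular, $K$ has an $E$-basis $\beta_1,\dots,\beta_\rho$ contained in $R$, and the following definition makes sense.

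\begin{definition}[Height]
For $x\in G(K)$, let $\height(x)$ be the least $h$ such that $x$ has homogeneous coordinates in $R$ of degree at most~$h$.
\end{definition}

\begin{lemma}
\label{height}
Suppose $q\geq C$ and every element of $\Sigma\cup\{0\}$ has height at most~$A$.
Then $\height([w])\leq Aq^{|w|}$ for all $w\in\Sigma^*$.
\end{lemma}

\begin{proof}
By~(\ref{deg}) we have $\height(Fx)\leq q\height(x)$ and $\height(x+y)\leq C\max\{\height(x),\height(y)\}$.
The claim holds for the empty word.
If it holds for a word $w$ of length $n$, and $a\in\Sigma$, then $[wa]=[w]+F^na$ has height at most $CAq^n\leq Aq^{n+1}$.
\end{proof}

\begin{lemma}[Frobenius splitting]
\label{split}
Suppose $c_1,\dots,c_M\in R$ have degree at most $Bq^n$.
Then, for $z\in E^M$, the equation $\sum_ic_iz_i^{q^n}=0$ is equivalent to a system of homogeneous linear equations in $z$ whose coefficients lie in $k[t]$ and have degree at most~$B$.
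\end{lemma}

\begin{proof}
The $z_i^{q^n}$ are scalars, so by treating each matrix entry separately we may assume that all $c_i\in k[t]$.
Sorting monomials by their exponents modulo $q^n$, write
$c_i=\sum_\alpha t^\alpha c_{i,\alpha}^{q^n}$,
where $\alpha$ runs over $\{0,\dots,q^n-1\}^\tau$ and $c_{i,\alpha}\in k[t]$ has degree at most~$B$.
Then
$$\sum_ic_iz_i^{q^n}=\sum_\alpha t^\alpha\Big(\sum_ic_{i,\alpha}z_i\Big)^{q^n}.$$
The $t^\alpha$ are linearly independent over $k(t_1^{q^n},\dots,t_\tau^{q^n})$.
So this sum vanishes if and only if $\sum_ic_{i,\alpha}z_i=0$ for every~$\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{finite}]
Let $X$ be cut out in $G$ by finitely many homogeneous polynomials $f_j$ over $R$, and let $\Phi$ range over the bihomogeneous polynomials $g_i\cdot(f_j\circ\Psi_i)$.
For $x,y\in G$ we have
\begin{equation}
\label{sum}
x+y\in X\iff\Phi(x,y)=0\text{ for all }\Phi.
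\end{equation}
Let $d$ bound the total degrees of the $\Phi$.
Let $A$ bound the degrees of their coefficients, the degrees of the $\beta_l$, and the heights of the elements of $\Sigma\cup\{0\}$.
Put $B:=(d+2)A$.

Fix homogeneous coordinates in $K$ for each $x\in\Gamma$.
For each monomial $\mu$ of degree at most $d$ in these coordinates, write
$$\mu(x)=\sum_{l=1}^\rho z_{\mu,l}(x)\beta_l\qquad\text{with }z_{\mu,l}(x)\in E.$$
This defines a map $z:\Gamma\to E^M$, where $M$ is the number of pairs $(\mu,l)$.

Now let $w\in\Sigma^*$ have length $n$.
By Lemma~\ref{height}, the point $[w]$ has coordinates $y$ in $R$ of degree at most $Aq^n$.
Hence $\Phi(\,\cdot\,,y)=\sum_\mu c_\mu\mu$ with $c_\mu\in R$ of degree at most $A+dAq^n$.
For $x\in\Gamma$ we get
$$\Phi(F^nx,y)=\sum_{\mu,l}\big(c_\mu\beta_l^{q^n}\big)\,z_{\mu,l}(x)^{q^n},
\qquad\deg\big(c_\mu\beta_l^{q^n}\big)\leq Bq^n.$$
Let $\mathcal L$ be the finite set of linear forms in $M$ variables with coefficients in $k[t]$ of degree at most $B$.
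By~(\ref{sum}) and Lemma~\ref{split} there is $\mathcal L_w\subseteq\mathcal L$ such that
$$X_w=\{x\in\Gamma:L(z(x))=0\text{ for all }L\in\mathcal L_w\}.$$
Neither $z$ nor $\mathcal L$ depends on $w$, so there are at most $2^{|\mathcal L|}$ sets $X_w$.
Suitable values of $d$ and $A$, and hence $B$, $M$ and $|\mathcal L|$, can be read off from the input.
\end{proof}

\bigskip
\section{The automaton of \texorpdfstring{$X\cap\Gamma$}{the intersection}}
\label{sect-automaton}

\noindent
Replace $q$ by a power so that $q\geq C$, and then let $\Sigma$ be any digit set.
Let $N$ be the bound given by Proposition~\ref{finite}.
Since $\varphi_{uv}=\varphi_u\circ\varphi_v$ and $\varphi_v(\Gamma)\subseteq\Gamma$, we have $(Y_u)_v=Y_{uv}$ for all $Y\subseteq G$ and $u,v\in\Sigma^*$.
We can therefore define an automaton $\mathcal A$ on the alphabet $\Sigma$, with at most $N$ states, as follows.
The states are the sets $X_w$, and the initial state is $X\cap\Gamma$.
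The letter $a$ leads from $Y$ to $Y_a$.
A state is accepting if it contains~$0$.

\begin{theorem}
\label{automaton}
A word $w$ is accepted by $\mathcal A$ if and only if $[w]\in X$.
Moreover, $\mathcal A$ can be computed.
\end{theorem}

\begin{proof}
The word $w$ leads to the state $X_w$, and $0\in X_w$ says that $[w]\in X$.

Every state is $X_w$ for some $w$ of length less than $N$.
So to compute $\mathcal A$ it is enough to decide when $X_w=X_{w'}$, and for this we use Moore's argument~\cite{moore}.
For states $Y$ and $Y'$, write $Y\equiv_jY'$ if they contain the same points $[v]$ with $|v|\leq j$.
Then $Y\equiv_{j+1}Y'$ if and only if $Y\equiv_0Y'$ and $Y_a\equiv_jY'_a$ for all $a\in\Sigma$.
Hence, once two consecutive relations $\equiv_j$ agree, all later ones agree with them.
Each refines the one before and has at most $N$ classes, so the sequence is constant from $j=N$ on.
Its limit is equality, because $\Sigma$ is a digit set.
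Thus $X_w=X_{w'}$ if and only if
$$[wv]\in X\iff[w'v]\in X\qquad\text{for all }v\in\Sigma^*\text{ with }|v|\leq N,$$
which is a finite test.
\end{proof}

Together with Proposition~\ref{digits}, this proves Theorem~\ref{A}.

\begin{remark}
The spanning sets and weak spanning sets of~\cite{bgm} are digit sets, so Theorem~\ref{automaton} applies to those alphabets too.
\end{remark}

\bigskip
\section{Mordell-Lang from the loops of the automaton}
\label{sect-structure}

\noindent
We will deduce Theorem~\ref{B} from the following.

\begin{theorem}
\label{structure}
For some $r>0$, the set $X\cap\Gamma$ is a finite union of sets $S+\Lambda$, where $S\subseteq\Gamma$ belongs to $\mathcal S(G,F)$ and $\Lambda$ is a $\mathbb Z[F^r]$-submodule of $\Gamma$.
\end{theorem}

We keep the notation of Section~\ref{sect-automaton}.
A state $Y=\Gamma\cap\varphi_w^{-1}(X)$ is relatively closed in $\Gamma$, that is,
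\begin{equation}
\label{closed}
Y=\overline Y\cap\Gamma.
\end{equation}
We exploit this through an elementary property of noetherian spaces.

\begin{lemma}
\label{noeth}
Suppose $\varphi$ is a homeomorphism of $G$, and $D\subseteq G$ satisfies $\varphi(D)\subseteq D$.
Then $\varphi(\overline D)=\overline D$.
\end{lemma}

\begin{proof}
The closed sets $\varphi^n(\overline D)$ form a descending chain, so $\varphi^{n+1}(\overline D)=\varphi^n(\overline D)$ for some $n$.
Now apply $\varphi^{-n}$.
\end{proof}

\medskip
\subsection{Loops and \texorpdfstring{$F$}{F}-orbits}
A {\em loop} at a state $Y$ is a word $u$, possibly empty, with $Y_u=Y$.
It satisfies $\varphi_u(Y)\subseteq Y$.
We first pass to a power of $F$ for which the loops are convenient.

\begin{fact}[Lang~\cite{lang}]
\label{lang}
For every $n\geq1$, the morphism $x\mapsto x-F^nx$ maps the identity component $G^0$ onto itself.
\end{fact}

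\begin{reduction}
\label{letter}
We may assume that every state with a nonempty loop has a one-letter loop $e$ such that $\varphi_e$ has a fixed point in $G(K^{\alg})$.
\end{reduction}

\begin{proof}
Choose a nonempty loop $u$ at each state that has one.
As $\varphi_u$ permutes the finitely many components of $G$, we have $[u^j]=\varphi_u^j(0)\in G^0$ for some $j\geq1$.
By Fact~\ref{lang} there is $c\in G(K^{\alg})$ with $c-F^{j|u|}c=[u^j]$, which says that $\varphi_{u^j}$ fixes~$c$.
So, on replacing the chosen loops by powers, we may assume that they all have the same length $\delta$ and that each $\varphi_u$ has a fixed point.

Now replace $F$ by $F^\delta$, and $\Sigma$ by $\{[v]:v\in\Sigma^*,\ |v|=\delta\}$.
This is again a digit set, as words can be padded on the right with zeros.
The new letter $[v]$ acts on $G$ as the old word $v$ did.
So each new state is an old state.
If it has a nonempty new loop then it had a nonempty old one, and its chosen loop has become a single letter.
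\end{proof}

From now on $F$, $\Sigma$ and $\mathcal A$ are as in the reduction.
There are still at most $N$ states.

\begin{definition}[Basic sets]
A {\em basic set} is a set $b+D$ with
$$D=S(b_1;1)+\cdots+S(b_m;1)+\Lambda,$$
where $m\geq0$, the points $b,b_1,\dots,b_m$ are in $G$, and $\Lambda$ is a $\zf$-submodule of~$\Gamma$.
\end{definition}

Note that $F(D)\subseteq D$, that $\{0\}$ is basic, and that each $\varphi_a$ takes basic sets to basic sets.
The next proposition is the heart of the proof.

\begin{proposition}
\label{loops}
Suppose $Y$ is a state and $U\subseteq Y$ is basic.
Then there is a basic set $U^+\subseteq Y$ that contains $\varphi_u(U)$ for every loop $u$ at $Y$.
\end{proposition}

\begin{proof}
If the only loop at $Y$ is the empty one, take $U^+=U$.
Otherwise let $e$ be as in Reduction~\ref{letter}, and let $c$ be a fixed point of $\varphi:=\varphi_e$, so that $\varphi^n(x)=c+F^n(x-c)$.
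For a word $u$ put $\lambda(u):=[u]-[e^{|u|}]\in\Gamma$, so that
\begin{equation}
\label{compare}
\varphi_u(x)=\varphi^{|u|}(x)+\lambda(u).
\end{equation}
Let $\Lambda_Y$ be the $\zf$-module generated by the $\lambda(u)$ as $u$ runs over the loops at~$Y$.
Writing $U=b+D$, we define the basic set
\begin{equation}
\label{plus}
U^+:=c+S(b-c;1)+D+\Lambda_Y=\bigcup_{n\geq0}\big(\varphi^n(b)+D\big)+\Lambda_Y.
\end{equation}
If $u$ is a loop of length $n$ then $\varphi_u(U)=\varphi^n(b)+F^n(D)+\lambda(u)\subseteq U^+$.
To see that $U^+\subseteq Y$, we check that $\varphi^n(b)+D\subseteq Y$ for all $n$ and that $Y+\Lambda_Y=Y$.

The set $\varphi^n(b)+D$ contains $\varphi^n(b)+F^n(D)=\varphi^n(U)$, which is a nonempty subset of~$Y$.
By Lemma~\ref{noeth}, $F^n(D)$ is dense in $D$, so $\varphi^n(b)+D\subseteq\overline Y$.
Also $\varphi^n(b)+D$ is a translate of $U\subseteq\Gamma$ that meets $\Gamma$, so it lies in~$\Gamma$.
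By~(\ref{closed}) it lies in $Y$.

Next, by Lemma~\ref{noeth}, $\varphi_u(\overline Y)=\overline Y$ for every loop $u$ at $Y$, and in particular $\varphi(\overline Y)=\overline Y$.
So for all $n\geq0$ the map $\varphi^n\circ\varphi_u\circ\varphi^{-|u|-n}$ sends $\overline Y$ onto itself.
By~(\ref{compare}) this map is translation by $F^n\lambda(u)$.
These elements generate $\Lambda_Y$ as a group, so $\overline Y+\Lambda_Y=\overline Y$.
Intersecting with $\Gamma$ gives $Y+\Lambda_Y=Y$.
\end{proof}

\medskip
\subsection{Proof of Theorems~\ref{structure} and~\ref{B}}
For each state $Y$ we recursively define finite families $\mathcal B_j(Y)$ of basic subsets of $Y$.
Let $\mathcal B_0(Y)$ be empty.
Let $\mathcal B_{j+1}(Y)$ consist of the sets $U^+$ given by Proposition~\ref{loops}, where $U$ is one of the following basic subsets of~$Y$:
\begin{itemize}
\item
$\{0\}$, if $0\in Y$;
\item
$\varphi_a(V)$, where $a\in\Sigma$ and $V\in\mathcal B_j(Y_a)$.
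\end{itemize}
We claim that if $[w]\in Y$, and the path that starts at $Y$ and reads $w$ visits at most $j$ distinct states, then $[w]$ lies in a member of $\mathcal B_j(Y)$.

For $j=0$ this is vacuous, as the path visits $Y$.
Assume it holds for $j$ and all states, and suppose the path visits at most $j+1$ states.
Let $u$ be the longest prefix of $w$ that is a loop at~$Y$.
If $w=u$ then $0\in Y_u=Y$ and $[w]=\varphi_u(0)\in\{0\}^+$.
Otherwise $w=uav$ with $a\in\Sigma$, and $[v]\in Y_{ua}=Y_a$.
By the choice of $u$, the path that starts at $Y_a$ and reads $v$ avoids $Y$, so it visits at most $j$ states.
Hence $[v]\in V$ for some $V\in\mathcal B_j(Y_a)$, and
$$[w]\in\varphi_u(\varphi_a(V))\subseteq\varphi_a(V)^+.$$
This proves the claim.

As $\Sigma$ is a digit set and there are at most $N$ states, $X\cap\Gamma$ is the union of the members of $\mathcal B_N(X\cap\Gamma)$.
Each of these has the form $S+\Lambda$ with $S\in\mathcal S(G,F)$ and $\Lambda$ a $\zf$-submodule of $\Gamma$, and $S\subseteq\Gamma$ because $0\in\Lambda$.
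Since our $F$ is a power of the original one, Theorem~\ref{structure} follows.

For Theorem~\ref{B}, take one of these sets $S+\Lambda$ and let $H:=\overline\Lambda$, an algebraic subgroup of $G$.
By Lemma~\ref{noeth} we have $F(H)=H$, so $H$ is defined over~$\Fq$.
As $X$ is closed, $S+H\subseteq X$.
Therefore $S+\Lambda\subseteq S+(H\cap\Gamma)\subseteq X\cap\Gamma$, and $\Lambda$ may be replaced by $H\cap\Gamma$.\qed

\medskip
\subsection{Theorem~\ref{structure} is effective}
Although it is not needed for Theorems~\ref{A} and~\ref{B}, we note that one can compute the points defining each $S$ and generators for each~$\Lambda$.
The loops in Reduction~\ref{letter} are read off from $\mathcal A$, and the exponents $j$ and fixed points $c\in G(K^{\alg})$ are found by search.
In view of formula~(\ref{plus}) and the recursion for $\mathcal B_j$, it only remains to find generators for $\Lambda_Y$.

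The $\lambda(u)$ with $u$ a loop at $Y$ of length less than $2N$ suffice.
Indeed, a loop $u$ of length at least $2N$ visits some state three times, so $u=u_0u_1u_2u_3$ where $u_1$ and $u_2$ are nonempty loops at that state.
The identity $\lambda(vv')=\lambda(v)+F^{|v|}\lambda(v')$ gives
$$\lambda(u)=\lambda(u_0u_1u_3)+F^{|u_1|}\big(\lambda(u_0u_2u_3)-\lambda(u_0u_3)\big).$$
The three words on the right are shorter loops at $Y$, and we conclude by induction on~$|u|$.\qed

\bigskip

\begin{thebibliography}{99}

\bibitem{az}
S.~Akiyama and T.~Za\"{\i}mi,
{\em Comments on the height reducing property},
arXiv:1205.1184.

\bibitem{bgm}
J.~Bell, D.~Ghioca and R.~Moosa,
{\em Effective isotrivial Mordell-Lang in positive characteristic},
arXiv:2010.08579.

\bibitem{bm}
J.~Bell and R.~Moosa,
{\em $F$-sets and finite automata},
J. Th\'eor. Nombres Bordeaux {\bf 31} (2019), 101--130.

\bibitem{brion}
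M.~Brion,
{\em Some structure theorems for algebraic groups},
Proc. Sympos. Pure Math. {\bf 94}, Amer. Math. Soc., 2017, 53--126.

\bibitem{christol}
G.~Christol,
{\em Ensembles presque p\'eriodiques $k$-reconnaissables},
Theoret. Comput. Sci. {\bf 9} (1979), 141--145.

\bibitem{derksen}
H.~Derksen,
{\em A Skolem-Mahler-Lech theorem in positive characteristic and finite automata},
Invent. Math. {\bf 168} (2007), 175--224.

\bibitem{dm}
H.~Derksen and D.~Masser,
{\em Linear equations over multiplicative groups, recurrences, and mixing~I},
Proc. Lond. Math. Soc. (3) {\bf 104} (2012), 1045--1083.

\bibitem{ds}
R.~Dong and D.~Shafrir,
{\em $S$-unit equations in modules and linear-exponential Diophantine equations},
arXiv:2505.19141.

\bibitem{ds2}
R.~Dong and D.~Shafrir,
{\em Skolem-Mahler-Lech in rings of positive characteristic: a shorter proof and a multi-dimensional generalization},
arXiv:2609.03127.

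\bibitem{faltings}
G.~Faltings,
{\em The general case of S.~Lang's conjecture},
Barsotti Symposium in Algebraic Geometry, Perspect. Math. {\bf 15}, Academic Press, 1994, 175--182.

\bibitem{fs}
C.~Frougny and W.~Steiner,
{\em Minimal weight expansions in Pisot bases},
J. Math. Cryptol. {\bf 2} (2008), 365--392.

\bibitem{ghioca}
D.~Ghioca,
{\em The isotrivial case in the Mordell-Lang theorem},
Trans. Amer. Math. Soc. {\bf 360} (2008), 3839--3856.

\bibitem{udi}
E.~Hrushovski,
{\em The Mordell-Lang conjecture for function fields},
J. Amer. Math. Soc. {\bf 9} (1996), 667--690.

\bibitem{lang}
S.~Lang,
{\em Algebraic groups over finite fields},
Amer. J. Math. {\bf 78} (1956), 555--563.

\bibitem{moore}
E.~F.~Moore,
{\em Gedanken-experiments on sequential machines},
Automata Studies, Ann. of Math. Stud. {\bf 34}, Princeton Univ. Press, 1956, 129--153.

\bibitem{fsets}
R.~Moosa and T.~Scanlon,
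{\em $F$-structures and integral points on semiabelian varieties over finite fields},
Amer. J. Math. {\bf 126} (2004), 473--522.

\bibitem{mumford}
D.~Mumford,
{\em Abelian varieties},
Oxford Univ. Press, 1970.

\bibitem{vojta}
P.~Vojta,
{\em Integral points on subvarieties of semiabelian varieties,~I},
Invent. Math. {\bf 126} (1996), 133--181.

\end{thebibliography}

\end{document}
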